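\documentclass[twoside,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=110pt,right=110pt,bottom=110pt,top=100pt]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{geoassumptions}[equation]{Geometric assumptions}
\newtheorem{analassump}[equation]{Analytic assumptions}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diver}{div}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}
\newcommand{\DIP}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title[Rigidity of conformal functionals]{An elementary proof of rigidity for conformal functionals on spheres}
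\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\o{}ller and \O{}rsted showed that the Hessian at the round $n$-sphere of any conformally invariant functional of Riemannian metrics is a multiple of one explicit operator when $n\geq4$, and a combination of two when $n=3$. We give a short proof, under the same hypotheses. The highest weight vectors for the rotation group are monomials in $z$, $dz$ and $z\,dw-w\,dz$, where $z$ and $w$ are null linear coordinates. Differentiating these monomials along two conformal vector fields yields all the eigenvalues of the Hessian, by one calculation valid for every $n\geq3$. No structure theory of principal series representations is needed.
\end{abstract}

\maketitle

\section{Introduction}
A number of functionals in spectral and conformal geometry are unchanged both by diffeomorphisms and by conformal rescalings of the metric. Examples are the determinant of the conformal Laplacian in odd dimensions and the total $Q$-curvature in even dimensions. M\o{}ller and \O{}rsted \cite{MO} discovered that on the round sphere of dimension $n\geq4$ all such functionals have the same Hessian, up to a constant. Whether the sphere is a maximum or a minimum then comes down to one sign, and in this way they recovered Okikiolu's theorem on determinants \cite{Ok} and obtained several new ones.

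Our main results, Theorem \ref{universal} and Theorem \ref{universal3}, are the two rigidity theorems of \cite{MO}; what is new is the proof. As in \cite{MO}, conformal invariance gives a commutation relation $HA_\xi=(A_\xi+n\xi)H$ for the Hessian $H$, where $\xi$ is a linear function and $A_\xi$ is a weighted Lie derivative along its gradient. For real $\xi$, both $A_\xi$ and multiplication by $\xi$ spread an eigenspace of $H$ over several others, and one has to compare the pieces. We avoid this by taking $\xi$ complex and null. With $z=x_1+ix_2$ and $w=x_3+ix_4$, the tensors $v_j=z^j(z\,dw-w\,dz)^2$ satisfy
\[
A_zv_j=(j+2)v_{j+1},\qquad zv_j=v_{j+1}.
\]
They are eigenvectors of $H$, so their eigenvalues obey $(j+2)\mu_{j+1}=(n+j+2)\mu_j$. This is the universal spectrum. Two identities of the same kind show that all other eigenvalues are zero.

The proof in \cite{MO} (see also the lectures \cite{Or}) places $H$ between two principal series representations of $\SO{n+1,1}$. It uses the conformal covariance of the Ahlfors operator and two results of Branson \cite[Lemma 7.10 and Corollary 7.11]{Br}: the compressions of $A_\xi$ and $\xi$ between neighboring rotation types are proportional, with a ratio given by Casimir eigenvalues, and the compressions of $\xi$ do not vanish. Dimension three is not covered by those results and requires a modification. Here all of this is replaced by the Leibniz rule (Lemma \ref{identities}). We still use Schur's lemma and the classical decomposition of tensor fields under $\SO{n+1}$, which is needed even to state the theorems, and we use the standard splitting of symmetric tensors to name the kernel.

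The idea of turning an intertwining relation into a recursion for eigenvalues is the spectrum generating method of Branson, \'Olafsson and \O{}rsted \cite{BOO}. Branson and \O{}rsted \cite{BO} gave an elementary version for functions and spinors, based on commutators with the Laplace and Dirac operators. Calculating on explicit highest weight vectors is also a familiar device, used for degenerate principal series by Howe and Tan \cite{HT} (see also \cite{Cl}), and polynomial models of tensor harmonics are classical. The universal operator has appeared in other guises: in Graham's work on the Dirichlet-to-Neumann map \cite{Gr}, in Matsumoto's formula for the second variation of the total $Q$-curvature \cite{Ma}, and as the two-point function of the stress tensor in conformal field theory (see e.g.\ \cite{PB}).

\section{Conformal functionals on the round sphere}
Let $g_0$ be the round metric on the unit sphere $S^n\subseteq\Reals^{n+1}$, where $n\geq3$ unless otherwise stated, and let $K=\SO{n+1}$. By a \emph{tensor} we mean a smooth symmetric covariant two-tensor field, and $\DIP{h}{k}=\int\langle h,k\rangle\,dV$ is the $L^2$-pairing defined by $g_0$. Let $F$ be a real function on the space of smooth metrics on $S^n$. The hypotheses are those of \cite{MO}.

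\begin{geoassumptions}\label{geo}
$F(\varphi^*g)=F(g)=F(e^{2\omega}g)$ for every metric $g$, every $\varphi$ in the identity component of the diffeomorphism group, and every $\omega\in C^\infty(S^n)$.
\end{geoassumptions}

\begin{analassump}\label{ana}
For each tensor $k$ the function $t\mapsto F(g_0+tk)$ is $C^3$ near $0$, with second derivative $\DIP{k}{Hk}$ at $0$. Here $H=H(F,g_0)$ is a symmetric linear operator on the space of tensors, called the Hessian.
\end{analassump}

We write $\conf$ for the space of tensors $fg_0$, $\diff$ for the space of Lie derivatives $L_Yg_0$, and $\TT$ for the space of trace- and divergence-free tensors. The orthogonal complement of $\conf$ consists of the trace-free tensors, and the space of all tensors is the orthogonal sum
\begin{equation}\label{splitting}
(\conf+\diff)\oplus\TT,
\end{equation}
see \cite[Lemma 4.57]{Be}. The Ahlfors operator $S$ sends $Y$ to the trace-free part of $L_Yg_0$, so that $\conf+\diff=\conf+\ran S$.

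Suppose that $\varphi$ is in the identity component and $\varphi^*g_0=\Omega^2g_0$, and put $u(\varphi)k=\Omega^{-2}\varphi^*k$. Then $\varphi^*(g_0+tk)=\Omega^2(g_0+tu(\varphi)k)$, and so $F(g_0+tk)=F(g_0+tu(\varphi)k)$. Differentiating twice and polarizing gives
\begin{equation}\label{invariance}
\DIP{u(\varphi)h}{Hu(\varphi)k}=\DIP{h}{Hk}.
\end{equation}
In particular $H$ commutes with $K$. Likewise $F(g_0+tfg_0)$ is constant for small $t$, so by polarization $H(\conf)$ is orthogonal to $\conf$.

Next let $\xi$ be a linear function on $\Reals^{n+1}$, restricted to $S^n$, and set
\[
D_\xi=-L_{\nabla\xi},\qquad A_\xi=D_\xi-2\xi.
\]
Since $\Hess\xi=-\xi g_0$, we have $D_\xi g_0=2\xi g_0$ and $D_\xi dV=n\xi\,dV$. Thus the flow $\varphi_t$ of $-\nabla\xi$ is conformal, and $A_\xi$ is the generator of $u(\varphi_t)$. Integrating
\[
D_\xi\big(\langle h,k\rangle dV\big)=\big(\langle A_\xi h,k\rangle+\langle h,A_\xi k\rangle+n\xi\langle h,k\rangle\big)dV
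\]
shows that the formal adjoint is $A_\xi^*=-(A_\xi+n\xi)$. By (\ref{invariance}) and the symmetry of $H$,
\[
\DIP{Hh}{u(\varphi_t)k}=\DIP{u(\varphi_{-t})h}{Hk},
\]
and the derivative of this at $t=0$ reads $HA_\xi=-A_\xi^*H$.

From now on tensors and linear functions are complex, $\DIP{\cdot}{\cdot}$ is Hermitian, and $H$ and $\xi\mapsto A_\xi$ are extended complex linearly. We have proved the following; compare \cite[Section 2]{MO}.

\begin{proposition}\label{properties}
The Hessian commutes with $K$, maps $\conf$ into the trace-free tensors, and satisfies
\begin{equation}\label{intertwining}
HA_\xi=(A_\xi+n\xi)H\quad\text{for every linear function }\xi.
\end{equation}
\end{proposition}

Note that $A_\xi(fg_0)=(D_\xi f)g_0$, so both $A_\xi$ and multiplication by $\xi$ preserve $\conf$. We write $\equiv$ for equality modulo $\conf$.

\section{Conformal geometry of two null coordinates}
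Put
\[
z=x_1+ix_2,\qquad w=x_3+ix_4,\qquad \theta=z\,dw-w\,dz,
\]
and define, using symmetric products of one-forms,
\[
v_{j,q}=z^j(dz)^{2-q}\theta^q,\qquad j\geq0,\quad q=0,1,2.
\]
We also set $\alpha_0=dz$ and $\alpha_1=\theta$, so that $v_{0,q}=\alpha_q\,dz$ for $q=0,1$.

For linear functions we have $g_0(d\xi,d\eta)=\xi\cdot\eta-\xi\eta$, where $g_0$ is extended bilinearly and $\xi\cdot\eta$ is the dot product of the coefficient vectors. Since $z\cdot z=z\cdot w=w\cdot w=0$,
\begin{equation}\label{null}
D_\xi\eta=-g_0(d\xi,d\eta)=\xi\eta\qquad\text{for }\xi,\eta\in\{z,w\}.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{identities}
We have
\begin{align}
A_z(z^mg_0)&=m\,z^{m+1}g_0,\label{mstep}\\
A_zv_{j,q}&=(j+2)\,v_{j+1,q},\label{jstep}\\
A_z(\alpha_q\,dw)-A_w(\alpha_q\,dz)&=(q-1)\,v_{0,q+1},\qquad q=0,1.\label{qstep}
\end{align}
If $A_z$ and $A_w$ are replaced by multiplication by $z$ and $w$, the left sides of \textup{(\ref{jstep})} and \textup{(\ref{qstep})} become $v_{j+1,q}$ and $v_{0,q+1}$.
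\end{lemma}

\begin{proof}
The last assertion is clear. Each $D_\xi$ is a derivation commuting with $d$, so (\ref{null}) gives
\[
D_z\,dz=2z\,dz,\quad D_z\,dw=D_w\,dz=z\,dw+w\,dz,\quad D_z\theta=2z\theta,\quad D_w\theta=2w\theta.
\]
Hence $D_zz^m=mz^{m+1}$ and $D_zv_{j,q}=(j+4)zv_{j,q}$, which proves (\ref{mstep}) and (\ref{jstep}). As $D_z\,dw=D_w\,dz$, the left side of (\ref{qstep}) is
\[
(D_z\alpha_q)\,dw-(D_w\alpha_q)\,dz-2\alpha_q\theta.
\]
This equals $\theta\,dz-2\theta\,dz$ for $q=0$, and $2\theta^2-2\theta^2$ for $q=1$.
\end{proof}

To describe the kernel of the Hessian we also need the position of these tensors in the splitting (\ref{splitting}).

\begin{lemma}\label{position}
The tensors $v_{j,0}$ and $v_{j,1}$ lie in $\conf+\diff$, and $v_{j,2}$ lies in $\TT$.
\end{lemma}

\begin{proof}
Identify one-forms with vector fields. Then $\theta$ is a complex Killing field and $\nabla dz=-zg_0$. So for $Y=z^{j+1}\alpha_q$ with $q=0,1$ we get $L_Yg_0\equiv2(j+1)v_{j,q}$. By (\ref{null}), $g_0(\theta,dz)=g_0(\theta,dw)=0$, and hence $g_0(\theta,\theta)=0$. Thus $z^j\theta^2$ is trace-free. It is divergence-free because $g_0(\theta,dz)=0$, $\diver\theta=0$ and $\nabla_\theta\theta=-\frac12d\big(g_0(\theta,\theta)\big)=0$.
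\end{proof}

\section{The rotation group, and the universal Hessian}\label{sec:universal}
We recall two classical facts (see \cite[Chapter IX]{Kn}). Consider the homogeneous bundle over $S^n=K/\SO{n}$ whose fiber is irreducible with highest weight $\sigma$. By Frobenius reciprocity, the $K$-module with highest weight $\beta$ occurs among its sections as often as $\sigma$ occurs in the restriction of $\beta$ to $\SO{n}$. By the branching law, this number is $1$ if
\[
\beta_1\geq\sigma_1\geq\beta_2\geq\sigma_2\geq\cdots,
\]
with the last entry of the chain replaced by its absolute value, and is $0$ otherwise.

Trailing zeros in weights will be omitted. Taking $\sigma=(0)$ and $\sigma=(2)$, we see that $\conf$ contains exactly one module $E_m$ of highest weight $(m)$ for each $m\geq0$, and that the trace-free tensors contain exactly one module $F_{(2+j,q)}$ of highest weight $(2+j,q)$ for
\[
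j\geq0,\qquad q=0,1,2\quad(n\geq4),\qquad q=0,\pm1,\pm2\quad(n=3).
\]
There are no others. These \emph{$K$-types} are mutually orthogonal, and their span is dense in $L^2$.

\begin{lemma}\label{highest}
The tensor $z^mg_0$ is a highest weight vector of $E_m$, and the trace-free part of $v_{j,q}$ is a highest weight vector of $F_{(2+j,q)}$. For $q=0,1$ the trace-free part of $\alpha_q\,dw$ lies in $F_{(2,q)}$.
\end{lemma}

\begin{proof}
Let $V$ be the space of linear functions. For the standard torus and ordering of roots, $z\in V$ and $z\wedge w\in\Lambda^2V$ are highest weight vectors, of weights $(1)$ and $(1,1)$. The maps $\xi\mapsto d\xi$ and $\xi\wedge\eta\mapsto\xi\,d\eta-\eta\,d\xi$ are $K$-equivariant. So the positive root vectors annihilate $z$, $dz$, $\theta$ and $g_0$, and therefore also $z^mg_0$ and $v_{j,q}$, whose weights are $(m)$ and $(2+j,q)$. The tensor $v_{j,q}$ is nonzero and has rank at most $2<n$ everywhere, so its trace-free part is nonzero. Finally, the infinitesimal rotation $z\mapsto w$, $w\mapsto-z$ annihilates $\theta$, and hence sends $v_{0,q}$ to $(2-q)\alpha_q\,dw$.
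\end{proof}

We can now compute $H$, for any $n\geq3$. The weights $(0)$ and $(1)$ are not among the highest weights of trace-free tensors, so Proposition \ref{properties} forces $Hg_0=H(zg_0)=0$. By (\ref{intertwining}) and (\ref{mstep}),
\[
m\,H(z^{m+1}g_0)=(A_z+nz)H(z^mg_0),
\]
and by induction $H$ vanishes on every $E_m$. Being symmetric, $H$ then takes only trace-free values, and vanishes on all of $\conf$.

By Schur's lemma, $H$ acts on $F_{(2+j,q)}$ as a scalar $\mu_{j,q}$, which is real by symmetry. So Lemma \ref{highest} gives
\[
Hv_{j,q}\equiv\mu_{j,q}\,v_{j,q},\qquad H(\alpha_q\,dw)\equiv\mu_{0,q}\,\alpha_q\,dw.
\]
Apply $H$ to (\ref{jstep}) and (\ref{qstep}), and move it past $A_z$ and $A_w$ by (\ref{intertwining}). By Lemma \ref{identities}, we obtain
\begin{align*}
(j+2)\,\mu_{j+1,q}\,v_{j+1,q}&\equiv\mu_{j,q}\,(A_z+nz)v_{j,q}=(n+j+2)\,\mu_{j,q}\,v_{j+1,q},\\
(q-1)\,\mu_{0,q+1}\,v_{0,q+1}&\equiv\mu_{0,q}\big[(A_z+nz)(\alpha_q\,dw)-(A_w+nw)(\alpha_q\,dz)\big]\\
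&=(n+q-1)\,\mu_{0,q}\,v_{0,q+1}.
\end{align*}
No $v_{j,q}$ lies in $\conf$, so the coefficients agree. The second relation gives $\mu_{0,1}=0$ when $q=1$, and then $\mu_{0,0}=0$ when $q=0$. The first relation now yields, for all $j\geq0$,
\begin{equation}\label{spectrum}
\mu_{j,0}=\mu_{j,1}=0,\qquad \mu_{j,2}=\frac{\mu_{0,2}}{(n+1)!}\cdot\frac{\Gamma(n+j+2)}{\Gamma(j+2)}.
\end{equation}
This is the substance of the rigidity theorem. In its statement we use the polynomials
\begin{equation}\label{tjq}
t_{j,q}=\frac{\Gamma(n+j+2)\,\Gamma(n+q-1)}{\Gamma(j+2)\,\Gamma(q-1)}=\prod_{i=0}^{n-1}(j+2+i)(q-1+i).
\end{equation}
Since they grow polynomially in $j$, they are the eigenvalues of an operator on smooth tensors.

\begin{theorem}[Rigidity; {\cite[Theorem 4.1]{MO}}]\label{universal}
Let $n\geq4$, and let $T_0$ be the positive semi-definite operator which is zero on $\conf$ and equals $t_{j,q}\Id$ on $F_{(2+j,q)}$. If $F$ satisfies Assumptions \ref{geo} and \ref{ana}, then
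\[
H(F,g_0)=c(F)\cdot T_0\quad\text{for some }c(F)\in\Reals.
\]
If $c(F)\neq0$, the Hessian is semi-definite and
\[
\ker H=\conf+\diff=\conf+\ran S.
\]
\end{theorem}

\begin{proof}
We have $t_{j,0}=t_{j,1}=0$ and $t_{j,2}=n!\,\Gamma(n+j+2)/\Gamma(j+2)>0$. So by (\ref{spectrum}), $H=c(F)T_0$ on every $K$-type, with $c(F)=\mu_{0,2}/(n!\,(n+1)!)$. Both operators are symmetric, so for any tensor $k$ the difference $Hk-c(F)T_0k$ is orthogonal to every $K$-type, and is therefore zero.

It remains to find $\ker T_0$, which is the orthogonal complement of the spaces $F_{(2+j,2)}$. By Lemmas \ref{position} and \ref{highest} these spaces lie in $\TT$, and all other $K$-types lie in $\conf+\diff$. Hence $\conf+\diff\subseteq\ker T_0$, while an element of $\TT\cap\ker T_0$ is orthogonal to every $K$-type and so vanishes. By (\ref{splitting}), $\ker T_0=\conf+\diff$.
\end{proof}

\begin{remark}
\begin{itemize}
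\item[]
\item[(1)] We differentiated $F$ only along straight lines, and used neither stationarity of $g_0$ nor continuity of $H$. That $H$ vanishes on $\conf+\diff$ was deduced from Proposition \ref{properties}.
\item[(2)] The two quotients of Gamma functions in \textup{(\ref{tjq})} come from the same recursion $a\mu'=(a+n)\mu$, with $a=j+2$ and $a=q-1$.
\end{itemize}
\end{remark}

In \cite{MO} the operator $T_0$ is also described as intertwining. This follows from the theorem as soon as one functional has $c(F)\neq0$, but it can be checked directly.

\begin{proposition}\label{converse}
$T_0$ satisfies \textup{(\ref{intertwining})}.
\end{proposition}

\begin{proof}
Put $R_\xi=T_0A_\xi-(A_\xi+n\xi)T_0$. For real $\xi$ this is $T_0A_\xi+A_\xi^*T_0$, which is symmetric. Since $A_\xi L_Yg_0\equiv-L_{[\nabla\xi,Y]}g_0$, the space $\conf+\diff$ is preserved by $A_\xi$ and hence annihilated by $R_\xi$. By symmetry it remains to consider the component of $R_\xi$ from $F_{(2+j,2)}$ to $F_{(2+j',2)}$ with $j'\geq j$.

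The map $\xi\otimes k\mapsto R_\xi k$ is $K$-equivariant on $V\otimes F_{(2+j,2)}$. Each highest weight of this tensor product is $(2+j,2)$ plus a weight of $V$, so only $j'=j$ and $j'=j+1$ can contribute. The first is excluded because the antipodal map acts on $F_{(2+j,2)}$ as $(-1)^j$ and anticommutes with $R_\xi$. The highest weight $(3+j,2)$ occurs once, with vector $z\otimes v_{j,2}$, and $R_zv_{j,2}=0$ by (\ref{jstep}).
\end{proof}

\section{The exceptional dimensions 2 and 3}
For $n=3$ the derivation of (\ref{spectrum}) stands as written, and only the $K$-types with $q<0$ are left. The reflection $x_4\mapsto-x_4$ replaces $w$ by $\bar w$ and interchanges $F_{(2+j,q)}$ and $F_{(2+j,-q)}$. The same calculation with $\bar w$ in place of $w$ therefore gives
\[
\mu_{j,-1}=0,\qquad \mu_{j,-2}=\frac{\mu_{0,-2}}{4!}\cdot\frac{\Gamma(j+5)}{\Gamma(j+2)},
\]
and shows that $F_{(2+j,-1)}\subseteq\conf+\diff$ and $F_{(2+j,-2)}\subseteq\TT$. In this dimension (\ref{tjq}) reads
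\[
t_{j,q}=(j+2)(j+3)(j+4)\cdot(q-1)q(q+1),
\]
which is odd in $q$ and vanishes for $|q|\leq1$. Put $c^\pm(F)=\pm\mu_{0,\pm2}/144$. The eigenvalues $\mu_{j,2}$ and $\mu_{j,-2}$ are nonzero and of the same sign exactly when $c^+(F)c^-(F)<0$. Passing to smooth tensors and to the kernel as in the proof of Theorem \ref{universal}, we arrive at the following.

\begin{theorem}[Rigidity in dimension 3; {\cite[Theorem 5.1]{MO}}]\label{universal3}
Let $n=3$, and let $T_0^\pm$ equal $t_{j,q}\Id$ on the $F_{(2+j,q)}$ with $\pm q\geq0$, and zero on the other $K$-types. If $F$ satisfies Assumptions \ref{geo} and \ref{ana}, then
\[
H(F,g_0)=c^+(F)\cdot T_0^++c^-(F)\cdot T_0^-\quad\text{for some }c^\pm(F)\in\Reals.
\]
If $c^+(F)c^-(F)<0$, the Hessian is semi-definite and
\[
\ker H=\conf+\diff=\conf+\ran S.
\]
\end{theorem}

Both $T_0^\pm$ satisfy (\ref{intertwining}). For $T_0^+$ the proof of Proposition \ref{converse} applies, with two further cases. The components of $R_\xi$ between two $K$-types with $q=-2$ vanish because $T_0^+$ is zero on both. Those between $q=2$ and $q=-2$ vanish because the highest weights do not differ by a weight of $V$. The reflection conjugates $T_0^+$ to $-T_0^-$, which settles $T_0^-$. It also shows that $c^-(F)=-c^+(F)$ whenever $F$ is invariant under this reflection.

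For $n=2$ there is nothing to compute. By uniformization every metric on $S^2$ has the form $e^{2\omega}\varphi^*g_0$ with $\varphi$ orientation preserving, and every such $\varphi$ is isotopic to the identity \cite{Sm}. Thus $F$ is constant and $H=0$.

\end{document}
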